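\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OG}{\mathrm{OG}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{Constant cycle surfaces on ihs manifolds of $\OG_6$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
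We show that every projective irreducible holomorphic symplectic manifold of $\OG_6$-type contains a surface any two points of which are joined by a chain of rational curves. In particular it contains a constant cycle surface, as predicted by a conjecture of Voisin. There is no restriction on the Picard number or on the polarization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A compact K\"ahler manifold $X$ is \emph{irreducible holomorphic symplectic}, or \emph{ihs}, if it is simply connected and its holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. The known examples belong to the two series $\mathrm{K3}^{[n]}$ and $\mathrm{Kum}_n$, or to one of O'Grady's deformation types $\OG_6$ and $\OG_{10}$. This paper deals with the six-dimensional one \cite{OG6}.

A subvariety of a projective variety $X$ is a \emph{constant cycle subvariety} if all its points are rationally equivalent in $X$ \cite{Huy14}. If $X$ is an ihs manifold of dimension $2n$, such a subvariety is isotropic, so its dimension is at most $n$. Let $S_iX$ be the set of points lying on a constant cycle subvariety of dimension $i$. Voisin conjectured that $S_iX$ contains a subvariety of codimension $i$ for every $i\le n$ \cite[Conjecture 0.4]{Voi16}. These loci are the basis of her proposed splitting of the Bloch--Beilinson filtration on zero-cycles.

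\subsection{Constant cycle subvarieties of ihs manifolds}
The conjecture holds for moduli spaces of sheaves on K3 surfaces \cite{SYZ,MZ} and for generalized Kummer varieties \cite{Lin16}, and the case $i=n$ holds in the presence of a Lagrangian fibration \cite{Lin20}. All these manifolds have Picard number at least two.

For arbitrary polarizations, the work has concentrated on $i=1$, that is, on uniruled divisors. We refer to \cite{CMP} for $\mathrm{K3}^{[n]}$-type, to \cite{MP} for $\mathrm{Kum}_n$-type, to \cite{Ber} for $\OG_{10}$-type and to \cite{LMP} for singular varieties. Bertini and Grossi \cite{BG} treat all polarized locally trivial deformations of O'Grady's singular sixfold, and leave the smooth case open \cite[\S4.3]{BG}.

For $i\ge2$ it is already a problem to show that $S_iX$ is not empty. A rational curve is expected to move in a family of dimension $2n-2$ that covers a divisor, and nothing in this count forces infinitely many of its members to be rationally equivalent to one point. To our knowledge, this problem was open for $\OG_6$-type.

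\subsection{Main results}
We solve it for $i=2$ on the whole deformation class.

\begin{theorem}\label{main}
Every projective ihs manifold $X$ of $\OG_6$-type contains a surface any two points of which are joined by a chain of rational curves in $X$. In particular, $X$ contains a constant cycle surface.
\end{theorem}

This is less than Voisin's conjecture for $\OG_6$-type, which also asks for a fourfold in $S_2X$ and for a constant cycle threefold. We do not prove these two statements; see \S\ref{limits}.

The proof uses the involutions of $X$ that act trivially on $\HH^2(X,\ZZ)$, determined by Mongardi and Wandel \cite{MW}. Some of them fix K3 surfaces, and we show that these surfaces behave like complete intersections of ample divisors.

\begin{theorem}\label{meets}
Let $(X,h)$ be a very general polarized ihs manifold of $\OG_6$-type. Let $g$ be an involution of $X$ acting trivially on $\HH^2(X,\ZZ)$ whose fixed locus $X^g$ is not finite. Then $X^g$ is a disjoint union of $16$ K3 surfaces, and it meets every four-dimensional subvariety of $X$.
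\end{theorem}

From this we obtain a rational curve $R$ that meets $X^g$ without being contained in it. We then deform $R\cup g(R)$ equivariantly. The invariant curves obtained in this way must continue to meet $X^g$, and they depend on at least two parameters, whereas the naive count for curves meeting $X^g$ gives one. Those lying over a rational curve in $X^g$ sweep out the required surface. The dimension estimate is an equivariant form of Ran's \cite{Ran}, as used in \cite[Proposition 3.1]{CMP}.

\subsection{Structure of the paper}
Section \ref{prelim} collects known facts on $\OG_6$-type and on rational curves. In Section \ref{fixed} we compute the fixed loci and the invariant part of $\HH^4$, and we prove Theorem \ref{meets}. In Section \ref{curves} we produce a rational curve for each polarization, prove the equivariant estimate, and deduce Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

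We work over $\mathbb C$. Subvarieties are closed and irreducible.

\subsection{O'Grady's sixfold and its involutions}\label{model}
Let $A$ be a very general principally polarized abelian surface. Let $K$ be the Albanese fibre over the origin of the moduli space of semistable sheaves on $A$ with Mukai vector $(2,0,-2)$. Its symplectic resolution $\widetilde K\to K$ is an ihs sixfold \cite{OG6,LS}, and the deformations of $\widetilde K$ are called of $\OG_6$-type.

The strictly semistable locus of $K$ is
\[
\Sigma=\bigl\{[I_x\otimes P\oplus I_{-x}\otimes P^{-1}]\ :\ x\in A,\ P\in A^\vee\bigr\}\cong (A\times A^\vee)/\pm1 .
\]
The exceptional divisor $\widetilde\Sigma$ is a smooth $\PP^1$-fibration over the complement of the $256$ singular points of $\Sigma$. Its class is divisible by two and has negative Beauville--Bogomolov--Fujiki square \cite{Rap}.

For $X$ of $\OG_6$-type, let $G$ be the group of automorphisms acting trivially on $\HH^2(X,\ZZ)$. It acts on the Kuranishi family of $X$ and trivially on its base $\Def(X)$, and it is a deformation invariant \cite[Theorem 2.1]{HT}. Hence its fixed loci, which are smooth and symplectic, deform with $X$. On $\widetilde K$ one has
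\[
G=A[2]\times A^\vee[2]\cong(\ZZ/2\ZZ)^8,
\]
where $(a,L)$ acts by $\mathcal E\mapsto t_a^*\mathcal E\otimes L$ \cite{MW}.

\subsection{Lattice theory and cohomology}
Let $q$ be the Beauville--Bogomolov--Fujiki form. By \cite{Rap}, the lattice $\HH^2(X,\ZZ)$ is isometric to
\[
\Lambda=U^{\oplus3}\oplus[-2]\oplus[-2].
\]
We write $u_i,v_i$ for the standard basis of the $i$-th hyperbolic plane and $e_1,e_2$ for the generators of the last two summands. We use $q$ to regard curve classes as elements of $\Lambda^\vee\subset\Lambda\otimes\QQ$.

There is a constant $c>0$ such that
\begin{equation}\label{fujiki}
\int_X\alpha_1\cdots\alpha_6=c\sum q(\alpha_{i_1},\alpha_{i_2})\,q(\alpha_{i_3},\alpha_{i_4})\,q(\alpha_{i_5},\alpha_{i_6}),
\end{equation}
where the sum runs over the $15$ partitions of the indices into pairs. If a submanifold $S$ of dimension $2r$ deforms over all of $\Def(X)$, then
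\begin{equation}\label{fujikiS}
\int_S\alpha^{2r}=\mu_S\,q(\alpha)^r\qquad\text{for all }\alpha\in\HH^2(X,\mathbb C),
\end{equation}
see \cite[1.11]{Huy99}. Taking $\alpha$ K\"ahler shows that $\mu_S>0$.

\begin{theorem}[\cite{MR}]\label{cones}
The K\"ahler cone of $X$ is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the integral $(1,1)$-classes of square $-2$, or of square $-4$ and divisibility $2$. The closure of the birational K\"ahler cone is the closure of the chamber obtained by using only those of these classes that have divisibility $2$.
\end{theorem}

\begin{theorem}[\cite{GKLR}]\label{llv}
Under the Looijenga--Lunts--Verbitsky algebra, with standard representation $V$ of dimension $10$, one has
\[
\HH^*(X,\QQ)=V_{(3)}\oplus\textstyle\bigwedge^3V\oplus (V\otimes M)\oplus\QQ^{240},\qquad \dim M=135.
\]
Here $V_{(3)}$ is the subalgebra generated by $\HH^2$ and $M$ is a multiplicity space. In degree four this reads $\HH^4=\Sym^2\HH^2\oplus\bigwedge^2\HH^2\oplus M$ as Hodge structures, with $M$ of type $(2,2)$.
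\end{theorem}

\subsection{Rational curves}
We use the following estimate, stated in dimension six.

\begin{proposition}[{\cite{Ran}, \cite[Proposition 3.1]{CMP}}]\label{ran}
Let $X$ be a projective ihs sixfold and $\beta\neq0$ a curve class. Every irreducible component of $\overline M_{0,0}(X,\beta)$ has dimension at least $4$. If one component has dimension $4$, then every small deformation of $X$ on which $\beta$ stays a Hodge class carries a genus zero stable map of class $\beta$.
\end{proposition}

\begin{definition}
Let $(X,h)$ be a polarized variety. A surface $Y\subset X$ is \emph{chain connected in $X$} if there is an integer $N$ such that any two points of $Y$ lie on the image of a genus zero stable map to $X$ of degree at most $N$.
\end{definition}

Only finitely many effective $1$-cycles of a given degree are supported on a given curve. Hence the cycles parametrized by a curve in the Chow variety $\Chow(X)$ sweep out a locus of dimension two. If they are images of genus zero stable maps and all pass through one point, or all meet one rational curve, then each two-dimensional component of this locus is chain connected in $X$.

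\section{Fixed K3 surfaces}\label{fixed}

\subsection{Fixed loci and invariant cohomology}
The fixed loci of $G$ were first studied in \cite{MW}. We need them together with the action of $G$ on $M$, and we compute both at once. For $g\in G\smallsetminus\{1\}$, let $k(g)$ be the number of positive-dimensional components of $X^g$.

\begin{lemma}\label{atmost}
Every positive-dimensional component of $X^g$ is a K3 surface, and $k(g)\le16$.
\end{lemma}

\begin{proof}
We may take $X=\widetilde K$. The element $g$ acts on $\Sigma=(A\times A^\vee)/\pm1$ by translation. Its fixed points are the classes of the solutions of $2z=g$. There are $128$ of them, all in the smooth locus of $\Sigma$. So $X^g\cap\widetilde\Sigma$ is contained in $128$ disjoint smooth rational curves.

Let $S$ be a positive-dimensional component of $X^g$. By \eqref{fujikiS} applied to $[\widetilde\Sigma]$, it meets $\widetilde\Sigma$. As $S$ is symplectic and $\dim(S\cap\widetilde\Sigma)\le1$, it is a surface, and $S\cap\widetilde\Sigma$ is a non-empty union of some of the $128$ curves. A symplectic surface containing a rational curve is a K3 surface.

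The scheme $S\cap\widetilde\Sigma$ is open in the fixed scheme of $g$ on the smooth locus of $\widetilde\Sigma$, so it is reduced. Its class is divisible by two. A non-empty set of disjoint smooth rational curves on a K3 surface whose sum is divisible by two has $8$ or $16$ elements \cite{Nik}. Therefore $k(g)\le128/8$.
\end{proof}

\begin{lemma}\label{odd}
There is a generating set of $G$ consisting of $120$ elements with $k(g)=0$.
\end{lemma}

\begin{proof}
Take $X=\widetilde K$, and consider the $15\cdot8=120$ pairs $g=(a,L)$ whose Weil pairing is $-1$. They generate $G$, because the pairing is perfect.

Let $p\colon A\to A'=A/\langle a\rangle$ be the quotient. The norm $\Nm\colon A^\vee\to A'^\vee$ satisfies $\Nm\circ p^*=2$, and $p^*$ has degree two. So the kernel of $\Nm$ has order $8$ and equals $p^*(A'^\vee[2])$. This group pairs trivially with $a$, hence $\Nm(L)$ is not trivial.

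Suppose that $g$ fixes a stable sheaf $\mathcal E$, and choose an isomorphism $\varphi\colon\mathcal E\to t_a^*\mathcal E\otimes L$. Since $\mathcal E$ is simple and $t_a^*L\otimes L$ is trivial, we have $t_a^*\varphi\circ\varphi=\mathrm{id}\otimes s$ for a nowhere vanishing section $s$ of $t_a^*L\otimes L$. At a general point $x\in A$,
\[
2s(x)=\tr(\varphi_{x+a}\varphi_x)=\tr(\varphi_x\varphi_{x+a})=2s(x+a)\quad\text{in }L_x\otimes L_{x+a}.
\]
Thus $s$ descends to a trivialization of $\Nm(L)$, a contradiction. It follows that $X^g\subset\widetilde\Sigma$. Then $\dim X^g\le1$ by the previous proof, and $k(g)=0$.
\end{proof}

\begin{proposition}\label{invariants}
Let $X$ be of $\OG_6$-type. Among the involutions in $G$, exactly $120$ have a fixed locus consisting of $256$ points, and the other $135$ have a fixed locus consisting of $16$ disjoint K3 surfaces. Moreover,
\[
\HH^4(X,\QQ)^G=\Sym^2\HH^2(X,\QQ)\oplus\textstyle\bigwedge^2\HH^2(X,\QQ).
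\]
\end{proposition}

\begin{proof}
The group $G$ commutes with the Looijenga--Lunts--Verbitsky algebra. In Theorem \ref{llv} it therefore acts trivially on $V_{(3)}$, by a character $\varepsilon$ on $\bigwedge^3V$, and through $M$ on $V\otimes M$. Fix $g\ne1$ and put
\[
\tau(g)=\tr(g\,|\,M),\qquad L_p=\sum_j(-1)^j\tr\bigl(g\,|\,\HH^j(X,\Omega^p_X)\bigr).
\]
The grading by $p-3$ has eigenvalues $-1,0,1$ on $V$, with multiplicities $2,6,2$. So the parts with $p=0,1,2$ have dimensions $4,18,46$ in $V_{(3)}$, dimensions $0,6,32$ in $\bigwedge^3V$, and dimensions $0,0,2$ in $V$. As there is no odd cohomology,
\[
L_0=4,\qquad L_1=-18-6\varepsilon(g),\qquad L_2=46+32\varepsilon(g)+2\tau(g).
\]

We compare this with the holomorphic Lefschetz formula \cite{AS}. An isolated fixed point contributes $\frac1{64}(1,-6,15)$ to $(L_0,L_1,L_2)$. Let $S$ be a fixed K3 surface, let $[\mathrm{pt}]$ be its point class, and let $n$ be the second Chern number of its normal bundle, which is symplectic of rank four. Its contribution to $L_p$ is the integral of
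\[
\tfrac1{16}\bigl(1+(2+\tfrac n4)[\mathrm{pt}]\bigr)
\]
against the equivariant Chern character of $\Omega_X^p|_S$. For $p=0,1,2$ these characters are
\[
1,\qquad -2+(n-24)[\mathrm{pt}],\qquad -1+96[\mathrm{pt}].
\]
Setting $w_S=\frac1{16}(2+\frac n4)$, the contribution of $S$ is $(w_S,\ 2w_S-2,\ 6-w_S)$.

Write $64\nu$ for the number of isolated fixed points, $w=\sum_S w_S$ and $k=k(g)$. We obtain
\begin{align*}
\nu+w&=4,\\
-6\nu+2w-2k&=-18-6\varepsilon(g),\\
15\nu-w+6k&=46+32\varepsilon(g)+2\tau(g).
\end{align*}
If $k=0$, then $w=0$ and $\varepsilon(g)=1$. By Lemma \ref{odd} the character $\varepsilon$ is trivial. For every $g\neq1$ the equations now give
\[
w=k/4,\qquad \nu=4-k/4,\qquad \tau(g)=k-9.
\]
By Lemmas \ref{atmost} and \ref{odd},
\[
256\dim M^G=135+\sum_{g\ne1}\bigl(k(g)-9\bigr)\le135-9\cdot120+7\cdot135=0 .
\]
Hence $M^G=0$ and equality holds. So $k=16$ and $\nu=0$ for the $135$ remaining involutions.
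\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{meets}]
The description of $X^g$ is given by Proposition \ref{invariants}. Let $W\subset X$ be a subvariety of dimension four, and put
\[
z=\sum_{\gamma\in G}[\gamma(W)]\in\HH^4(X,\QQ)^G .
\]
Let $T=h^\perp$, which has rank $7$. Since $(X,h)$ is very general, the Hodge classes in $\Sym^2\HH^2\oplus\bigwedge^2\HH^2$ are the $\mathrm{SO}(T)$-invariants. They are spanned by $h^2$ and $\theta=\sum_{i=1}^7t_i^2$, where $t_1,\dots,t_7$ is an orthonormal basis of $T\otimes\mathbb C$. Put $\eta=h/\sqrt{q(h)}$. By Proposition \ref{invariants},
\[
z=x\eta^2+y\theta\qquad\text{with }x,y\in\mathbb R .
\]

Scale $\sigma$ so that $\rho=\sigma+\bar\sigma\in T\otimes\mathbb R$ has $q(\rho)=1$. On a complex fourfold $\rho^4$ restricts to $6\sigma^2\bar\sigma^2$, which is semipositive. As $z$ is effective, \eqref{fujiki} gives
\[
0<\int_Xz\,\eta^4=3c\,(5x+7y),\qquad 0\le\int_Xz\,\rho^4=3c\,(x+11y).
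\]
Let $S$ be a component of $X^g$. By \eqref{fujikiS},
\[
\int_Sz=\mu_S\,(x+7y)=\frac{\mu_S}{12}\bigl((5x+7y)+7(x+11y)\bigr)>0 .
\]
So some $\gamma(W)$ meets $S$. Since $G$ is abelian, $\gamma^{-1}(S)\subset X^g$, and therefore $W$ meets $X^g$.
\end{proof}

\section{Invariant rational curves}\label{curves}

\subsection{A rational curve for each polarization}
To start the construction we need one rational curve. We follow the argument of Mori and Mukai for K3 surfaces \cite{MM}, with two exceptional divisors in place of two $(-2)$-curves.

\begin{lemma}\label{lattice}
Let $h\in\Lambda$ be primitive with $q(h)=2d>0$. There are classes $b,b'\in\Lambda$ of square $-4$ and divisibility $2$ such that:
\begin{enumerate}
\item $b+b'=10h$ and $q(b,h)=q(b',h)=10d$;
\item if $r=\alpha b+\alpha'b'\in\Lambda$ with $\alpha,\alpha'\in\QQ$ and $\alpha\alpha'<0$, then $q(r)<-4$.
\end{enumerate}
\end{lemma}

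\begin{proof}
By Eichler's criterion \cite[Proposition 3.3]{GHS}, we may assume that $h$ is one of the vectors in the following table, where $t\in\ZZ$; compare \cite[\S4.3]{BG}. The last column defines an even integer $m$.
\[
\begin{array}{l|c|c}
h&d&m\\ \hline
u_1+dv_1&\text{any}&10d\\
2u_1+2tv_1+e_1&4t-1&5d+1\\
2u_1+2tv_1+e_1+e_2&4t-2&5d
\end{array}
\]
Set $b=e_1-e_2+mv_1+2u_2$ and $b'=10h-b$. Both have square $-4$ and divisibility $2$, and (1) holds.

Let $r=10\alpha'h+(\alpha-\alpha')b$ be as in (2). The coefficient of $u_2$ shows that $2(\alpha-\alpha')\in\ZZ$. As $h$ is primitive, it follows that $i=20|\alpha|$ and $j=20|\alpha'|$ are positive integers. Their sum $20|\alpha-\alpha'|$ is at least $10$, so $ij\ge9$. Finally $q(b,b')=100d+4$, and hence
\[
q(r)=-4(\alpha-\alpha')^2+200d\,\alpha\alpha'\le-1-\tfrac12\,d\,ij<-4.\qedhere
\]
\end{proof}

\begin{proposition}\label{onecurve}
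Every polarized ihs manifold $(X,h)$ of $\OG_6$-type contains a rational curve.
\end{proposition}

\begin{proof}
We may assume $h$ primitive. Choose a marking and take $b,b'$ as in Lemma \ref{lattice}. By (2), no class of $\Lambda\cap(\QQ b+\QQ b')$ of square $-2$ or $-4$ is orthogonal to a class that pairs positively with both $b$ and $b'$. In particular none is orthogonal to $h$.

By the surjectivity of the period map, Theorem \ref{cones} and \cite[Theorem 5.16, Corollary 7.4]{Mar11}, there is a polarized deformation $(X_0,h)$ of $(X,h)$ with $\NS(X_0)_\QQ=\QQ b+\QQ b'$. By Theorem \ref{cones}, the K\"ahler cone of $X_0$ is cut out in the positive cone by $b$ and $b'$, and it equals the birational K\"ahler cone. So $X_0$ has no flops, and it contains prime exceptional divisors $E,E'$ whose classes are positive multiples of $b,b'$ \cite[Proposition 5.6]{Mar11}.

By \cite{Dru} and \cite[\S3]{Mar13} there are birational contractions $\pi$ of $E$ and $\pi'$ of $E'$. A general fibre of $E\to\pi(E)$ is either a smooth rational curve $C$ with $E\cdot C=-2$, or a pair of such curves with $E\cdot C=-1$. The class $[C]$ is a positive multiple of $b$. Since $[C]\in\Lambda^\vee$ and $q(b)=-4$, the only possibility is $[E]=b$, $[C]=b/2$ and $E\cdot C=-2$. Likewise a general fibre $C'$ of $E'$ is a smooth rational curve of class $b'/2$.

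As $C\cdot E'>0$, some component $Z$ of $E\cap E'$ dominates the fourfold $\pi(E)$. Over a dense open subset of $\pi(E)$, the form $\sigma|_E$ is the pullback of a symplectic form. Hence $\sigma$ has rank four at a general point of $Z$. On the other hand, $\sigma|_Z$ is generically pulled back from $\pi'(Z)$ \cite[Lemma 2.9]{Kal}. So $Z$ also dominates $\pi'(E')$. Gluing the two fibres through a general point of $Z$ gives a four-dimensional family of stable maps $C\cup C'\to X_0$ of class $5h$, which covers dense subsets of $E$ and of $E'$.

Let $\mathcal N$ be a component of $\overline M_{0,0}(X_0,5h)$ containing this family. If its general member had irreducible domain, its curves would sweep out an irreducible closed set containing $E\cup E'$, and $X_0$ would be uniruled. So the general member is again a union of general fibres of $E$ and $E'$. It is determined by the image of its node, and therefore $\dim\mathcal N=4$.

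By Proposition \ref{ran}, all small polarized deformations of $(X_0,h)$ carry a genus zero stable map of class $5h$. This is a Zariski closed condition in polarized families, so it holds for $(X,h)$.
\end{proof}

\subsection{Equivariant deformations}

\begin{proposition}\label{key}
Let $X$ be projective of $\OG_6$-type, and let $g\in G$ be an involution whose fixed locus is a union of K3 surfaces. Assume that an irreducible rational curve $R\subset X$ meets $X^g$ and is not contained in it. Then $X$ contains a surface that is chain connected in $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant stable map.} We define a genus zero stable map $f\colon(C,p_1,p_2)\to X$ and an involution $\iota$ of $C$, with fixed points $p_1,p_2$, such that $f\circ\iota=g\circ f$.
\begin{enumerate}
\item[(a)] If $g(R)=R$, let $C$ be the normalization of $R$. The involution $\iota$ induced by $g$ is non-trivial, because $R\not\subset X^g$.
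\item[(b)] If $g(R)\neq R$, choose $x\in R\cap X^g$ and let $C=C_1\cup C_0\cup C_2$ be a chain of three projective lines. Here $C_1$ is the normalization of $R$, attached at a point over $x$, and $C_2$ is its conjugate under $g$. The component $C_0$ is contracted to $x$. It carries the nodes at $\pm1$ and the points $p_1=0$, $p_2=\infty$. The involution $\iota$ exchanges $C_1$ and $C_2$ and acts on $C_0$ by $z\mapsto-z$.
\end{enumerate}
In both cases the pointed map has no automorphisms. It is a fixed point for the action of $g$ on $\overline M_{0,2}(X,\beta)$, where $\beta=f_*[C]$.

\smallskip
\emph{Step 2: the fixed locus $\overline M_{0,2}(X,\beta)^g$ has dimension at least two at $[f]$.} Let $\mathcal M$ be the germ at $[f]$ of the space of two-pointed stable maps to the fibres of the Kuranishi family of $X$. Let $T^1$ and $T^2$ be the deformation and obstruction spaces of the pointed map with fixed target. The germ $\mathcal M$ is the zero locus of a map $(T^1\times\Def(X),0)\to T^2$, which can be chosen equivariant because the group is finite. As $g$ acts trivially on the six-dimensional space $\Def(X)$,
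\[
\dim\mathcal M^g\ \ge\ 6+\dim(T^1)^\iota-\dim(T^2)^\iota .
\]
As a virtual representation, $T^1-T^2$ is the sum of
\[
\HH^0(f^*T_X)-\HH^1(f^*T_X)\quad\text{and}\quad
\Ext^1(\Omega_C(p_1+p_2),\cO_C)-\Ext^0(\Omega_C(p_1+p_2),\cO_C).
\]

The invariant part of the first term has dimension $2$. In case (a), the Euler characteristic is $6$, and $g$ has trace $-2$ on $T_X$ at each $f(p_i)$. The holomorphic Lefschetz formula gives trace $-2$ for $\iota$, and $(6-2)/2=2$. In case (b), the contributions of the two tails and the two nodes cancel in the normalization sequence, and $C_0$ contributes $(T_xX)^g$.

The invariant part of the second term has dimension $-1$. In case (a) there are no deformations, and the one infinitesimal automorphism is invariant. In case (b), $\iota$ exchanges the smoothings of the two nodes, and it acts by $-1$ on the deformation of the cross-ratio on $C_0$. So there is one invariant deformation. Each tail has a two-dimensional space of infinitesimal automorphisms, and $\iota$ exchanges these spaces. This gives $1-2=-1$.

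Thus $\dim\mathcal M^g\ge7$. The image of $\mathcal M^g$ lies in the hypersurface of $\Def(X)$ along which $\beta$ stays a Hodge class, which has dimension $5$. So the central fibre has dimension at least $2$.

\smallskip
\emph{Step 3: the surface.} The point $[f]$ is isolated in its fibre under the cycle map
\[
\overline M_{0,2}(X,\beta)^g\to\Chow(X).
\]
This is clear in case (a). In case (b), a nearby invariant map with cycle $R+g(R)$ has reducible domain, so by symmetry it keeps both nodes. It is then of the form (b), and there are only finitely many such maps because $R\cap X^g$ is finite.

Hence there is an irreducible projective surface $J\subset\overline M_{0,2}(X,\beta)^g$ on which the cycle map is generically finite. In particular it contracts only finitely many curves of $J$. Evaluation at $p_1$ maps $J$ into a component $S$ of $X^g$.

If $J\to S$ is not surjective, a general fibre contains a curve that the cycle map does not contract. The corresponding cycles all pass through one point. If $J\to S$ is surjective, we use that the projective K3 surface $S$ contains infinitely many rational curves \cite[Theorem A]{CGL}. Each of them is dominated by a curve in $J$, and one of these curves is not contracted by the cycle map. The corresponding cycles all meet one rational curve. In both cases we obtain a surface that is chain connected in $X$.
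\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $(X,h)$ is very general. By Propositions \ref{onecurve} and \ref{ran}, there is a four-dimensional subvariety $B\subset\Chow(X)$ parametrizing images $C_b$ of genus zero stable maps. If infinitely many $C_b$ pass through one point, we have a chain connected surface. So we may assume that the projection
\[
\{(b,x)\in B\times X\ :\ x\in C_b\}\longrightarrow X
\]
is finite.

Choose $g\in G$ fixing $16$ K3 surfaces, and let $B_0\subset B$ be the closed set of those $b$ for which $C_b$ meets $X^g$. We claim that $C_b\not\subset X^g$ for some $b\in B_0$. Otherwise $B_0$ is finite, since K3 surfaces are not uniruled. Then there is an ample divisor in $B$ that misses $B_0$. By the finiteness above, its curves sweep out a closed set of dimension four. This set is disjoint from $X^g$, contradicting Theorem \ref{meets}.

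The claim follows. As $C_b$ is connected, one of its components meets $X^g$ without being contained in it. Proposition \ref{key} now gives a surface that is chain connected in $X$.

Let now $(X,h)$ be arbitrary. It is a fibre of a smooth polarized family $\mathcal X\to T$, with $T$ irreducible, whose very general fibre is very general in moduli. For an integer $N$, let $\mathcal R_N\subset\mathcal X\times_T\mathcal X$ be the closed set of pairs of points joined by a genus zero stable map of degree at most $N$. In the relative Chow variety of effective $2$-cycles of degree $N'>0$, consider the cycles whose support $Y$ satisfies $Y\times Y\subset\mathcal R_N$. They form a closed subset, because every point of a limit cycle is a limit of points. Its image $T_{N,N'}\subset T$ is closed.

By the first part, the countably many sets $T_{N,N'}$ contain every very general point of $T$. So one of them is all of $T$, and the theorem holds for $X$.
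\end{proof}

\subsection{The Lagrangian case}\label{limits}
The proof gains one dimension over what uniruled divisors provide, and we see no way of gaining a second. If the surface $J$ in Proposition \ref{key} dominates $S$, its curves cover at most a threefold, with finitely many of them through a general point of $S$. A fourfold in $S_2X$ would follow from a one-parameter family of such curves through each point of $S$, which the estimate of Step 2 does not provide. Voisin's conjecture for $i=2$ and $i=3$ is therefore not settled here.

\begin{thebibliography}{GKLR22}

\bibitem[AS68]{AS} M.~F. Atiyah and I.~M. Singer. The index of elliptic operators III. \emph{Ann. of Math.} 87:546--604, 1968.

\bibitem[Ber21]{Ber} V. Bertini. Rational curves on O'Grady's tenfolds. arXiv:2101.01029, 2021.

\bibitem[BG22]{BG} V. Bertini and A. Grossi. Rational curves on primitive symplectic varieties of $\OG_6^s$-type. arXiv preprint, 2022.

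\bibitem[CGL22]{CGL} X. Chen, F. Gounelas, and C. Liedtke. Curves on K3 surfaces. \emph{Duke Math. J.} 171, 2022.

\bibitem[CMP19]{CMP} F. Charles, G. Mongardi, and G. Pacienza. Families of rational curves on holomorphic symplectic varieties and applications to zero-cycles. arXiv:1907.10970, 2019.

\bibitem[Dru11]{Dru} S. Druel. Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle. \emph{Math. Z.} 267:413--423, 2011.

\bibitem[GHS09]{GHS} V. Gritsenko, K. Hulek, and G.~K. Sankaran. Abelianisation of orthogonal groups and the fundamental group of modular varieties. \emph{J. Algebra} 322:463--478, 2009.

\bibitem[GKLR22]{GKLR} M. Green, Y.-J. Kim, R. Laza, and C. Robles. The LLV decomposition of hyper-K\"ahler cohomology. \emph{Math. Ann.} 382:1517--1590, 2022.

\bibitem[HT13]{HT} B. Hassett and Y. Tschinkel. Hodge theory and Lagrangian planes on generalized Kummer fourfolds. \emph{Mosc. Math. J.} 13:33--56, 2013.

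\bibitem[Huy99]{Huy99} D. Huybrechts. Compact hyperk\"ahler manifolds: basic results. \emph{Invent. Math.} 135:63--113, 1999.

\bibitem[Huy14]{Huy14} D. Huybrechts. Curves and cycles on K3 surfaces. \emph{Algebr. Geom.} 1:69--106, 2014.

\bibitem[Kal06]{Kal} D. Kaledin. Symplectic singularities from the Poisson point of view. \emph{J. Reine Angew. Math.} 600:135--156, 2006.

\bibitem[Lin16]{Lin16} H.-Y. Lin. On the Chow group of zero-cycles of a generalized Kummer variety. \emph{Adv. Math.} 298:448--472, 2016.

\bibitem[Lin20]{Lin20} H.-Y. Lin. Lagrangian constant cycle subvarieties in Lagrangian fibrations. \emph{Int. Math. Res. Not.}, 2020.

\bibitem[LMP21]{LMP} C. Lehn, G. Mongardi, and G. Pacienza. Deformations of rational curves on primitive symplectic varieties and applications. arXiv:2103.16356, 2021.

\bibitem[LS06]{LS} M. Lehn and C. Sorger. La singularit\'e de O'Grady. \emph{J. Algebraic Geom.} 15:753--770, 2006.

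\bibitem[Mar11]{Mar11} E. Markman. A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In \emph{Complex and differential geometry}, pages 257--322. Springer, 2011.

\bibitem[Mar13]{Mar13} E. Markman. Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections. \emph{Kyoto J. Math.} 53:345--403, 2013.

\bibitem[MM83]{MM} S. Mori and S. Mukai. The uniruledness of the moduli space of curves of genus 11. In \emph{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016. Springer, 1983.

\bibitem[MP18]{MP} G. Mongardi and G. Pacienza. Polarized parallel transport and uniruled divisors on deformations of generalized Kummer varieties. \emph{Int. Math. Res. Not.} 2018(11):3606--3620, 2018. Corrigendum and addendum, 2019.

\bibitem[MR21]{MR} G. Mongardi and A. Rapagnetta. Monodromy and birational geometry of O'Grady's sixfolds. \emph{J. Math. Pures Appl.} 146:31--68, 2021.

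\bibitem[MW17]{MW} G. Mongardi and M. Wandel. Automorphisms of O'Grady's manifolds acting trivially on cohomology. \emph{Algebr. Geom.} 4:104--119, 2017.

\bibitem[MZ20]{MZ} A. Marian and X. Zhao. On the group of zero-cycles of holomorphic symplectic varieties. \emph{\'Epijournal G\'eom. Alg\'ebrique} 4, 2020.

\bibitem[Nik75]{Nik} V.~V. Nikulin. On Kummer surfaces. \emph{Math. USSR Izv.} 9:261--275, 1975.

\bibitem[O'G03]{OG6} K.~G. O'Grady. A new six-dimensional irreducible symplectic variety. \emph{J. Algebraic Geom.} 12:435--505, 2003.

\bibitem[Ran95]{Ran} Z. Ran. Hodge theory and deformations of maps. \emph{Compositio Math.} 97:309--328, 1995.

\bibitem[Rap07]{Rap} A. Rapagnetta. Topological invariants of O'Grady's six dimensional irreducible symplectic variety. \emph{Math. Z.} 256:1--34, 2007.

\bibitem[SYZ20]{SYZ} J. Shen, Q. Yin, and X. Zhao. Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties. \emph{Compos. Math.} 156:179--197, 2020.

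\bibitem[Voi16]{Voi16} C. Voisin. Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties. In \emph{K3 surfaces and their moduli}, pages 365--399. Birkh\"auser, 2016.

\end{thebibliography}

\end{document}
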